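\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Intersection lattices of toric hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hausel and Swartz showed that the intersection form of a smooth toric hyperk\"ahler variety is definite. We find its exact minimum, all of its minimal vectors and its isometry group, and we decide when two such forms are isometric over the integers. In particular an irreducible toric hyperk\"ahler manifold is determined up to diffeomorphism, among those of all dimensions, by its intersection form alone. The method applies to every connected matroid, and there the only ambiguity is the duality of finite projective planes.
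\end{abstract}

\section{Introduction}

The intersection form of an oriented manifold $M^{4k}$ is the quadratic form $\alpha\mapsto\int_M\alpha\wedge\alpha$ on $H^{2k}_{cpt}(M,\Z)$. On a complete hyperk\"ahler manifold its sign can be constrained by analysis. Hitchin \cite{hitchin} showed that if one of the K\"ahler forms has a primitive of linear growth, then the pairing of $L^2$ harmonic forms is definite. Prompted by this, Hausel and Swartz \cite[Theorem 1]{hausel-swartz} proved that the intersection form of a smooth toric hyperk\"ahler variety is definite.

Their theorem can also be deduced from the work of de Cataldo and Migliorini \cite{dCM} on semismall maps, and Rochon \cite{rochon} has computed the reduced $L^2$ cohomology of generic toric hyperk\"ahler metrics of maximal volume growth. Less is known over the integers. Braden and Mautner \cite{BM} identified the underlying combinatorial pairing with the bilinear form of Schechtman--Varchenko \cite{SV} and Brylawski--Varchenko \cite{BV}. Eberhardt and Mautner \cite{EM} used this to give a product formula for the determinant of the intersection matrix. A model for a complete answer is the lattice of integer flows of a graph or a regular matroid. By Caporaso--Viviani \cite{CV} and Su--Wagner \cite{SW}, that lattice determines the matroid up to coloops.

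Here we give such an answer for the varieties $Y=Y(A,\theta)$ of \cite{BD,hausel-sturmfels}. These are hyperk\"ahler quotients of $\HH^n$ by a torus $T^d$ whose weights are the columns of the $d\times n$ matrix $A$. We take $Y$ to be smooth, so $A$ is unimodular and $\theta$ is generic. We also assume that $A$ has no zero column, since the middle cohomology vanishes when it has one. Put
$$\Lambda(Y)=H^{2n-2d}_{cpt}(Y,\Z),\qquad Q(\alpha)=(-1)^{n-d}\int_Y\alpha\wedge\alpha .$$
Let $N$ be the matroid of the columns of $A$. We call $Y$ {\it irreducible} if $N$ is connected, that is, if the quotient construction does not split as a product. A {\it flag} is a maximal chain $\phi=(\emptyset=F_0\subset F_1\subset\dots\subset F_d)$ of flats of $N$. Each flag defines a class $f_\phi\in\Lambda(Y)$, as we recall in the next section. Set
$$m(N)=\min_\phi\ \prod_{i=1}^d|F_i\setminus F_{i-1}| .$$

Our main result is the following.

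\begin{thm}\label{main}
Let $Y=Y(A,\theta)$ and $Y'=Y(A',\theta')$ be as above.
\begin{enumerate}
\item[(a)] Every non-zero $\alpha\in\Lambda(Y)$ satisfies $Q(\alpha)\ge m(N)$. Equality holds if and only if $\alpha=\pm f_\phi$ for a flag $\phi$ attaining $m(N)$.
\item[(b)] The form $Q$ is a sum of $\chi(Y)$ squares of non-zero integral linear forms, in only one way up to order and signs. It is not a sum of more than $\chi(Y)$ such squares.
\item[(c)] Suppose that $Y$ and $Y'$ are irreducible. Then $\Lambda(Y)$ and $\Lambda(Y')$ are isometric if and only if $A'=GAP$ for some $G\in GL_d(\Z)$ and some signed permutation matrix $P$. In that case $Y$ and $Y'$ are diffeomorphic.
\end{enumerate}
\end{thm}

For $n-d=1$ the lattice is the root lattice $A_{n-1}$. For $n-d=2$ it is the flow lattice of a complete multipartite graph, to which \cite{CV,SW} apply. In higher dimensions it is the kernel of a boundary matrix which need not be totally unimodular, and those results are no longer available.

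In general $\Lambda(Y)$ is a lattice $L(N)$ which is defined for every loopless matroid $N$, and parts (a) and (b) will be proved in that generality. Part (c) will follow from a description of all isometries, which covers reducible varieties as well. The {\it reduction} $N_0$ of $N$ is obtained by identifying parallel elements and then deleting the coloops. Every basis of $N$ yields a basis of $N_0$, and the {\it multiplicity} $\mu(B)$ of a basis $B$ of $N_0$ is the number of bases of $N$ which yield it. As groups $L(N)=L(N_0)$, so an isomorphism $\sigma:N_0\to N_0'$ induces a group isomorphism $\sigma_*:L(N)\to L(N')$.

\begin{thm}\label{torelli}
Let $N$ and $N'$ be loopless matroids.
\begin{enumerate}
\item[(a)] Suppose that both are representable over $\R$. Then the isometries $L(N)\to L(N')$ are exactly the maps $\pm\sigma_*$, where $\sigma:N_0\to N_0'$ is an isomorphism preserving multiplicities. The isometry group of $L(N)$ is $\{\pm1\}\times\Aut(N_0,\mu)$.
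\item[(b)] Suppose instead that both are non-empty and connected. Then $L(N)$ and $L(N')$ are isometric if and only if either $N\cong N'$, or $N$ and $N'$ arise from a finite projective plane and its dual by replacing every point of both by the same number of parallel elements.
\end{enumerate}
\end{thm}

Section 2 finds the minimum by ordering the elements of $N$ at random. Section 3 proves Theorem~\ref{main}(b), which shows that the lattice determines the bases of $N_0$ as an abstract set. The last section rebuilds the matroid on this set.

\section{Determining the minimum}

Let $N$ be a loopless matroid of rank $d$ on a finite set $E$. Our reference for matroids is \cite{oxley}. We write $B-b+x$ for $(B\setminus\{b\})\cup\{x\}$. Let $L(N)$ be the group of alternating functions $f:E^d\to\Z$ which vanish off the ordered bases and satisfy
\begin{equation}\label{cocycle}
\sum_{i=0}^d(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_d)=0\qquad(x_0,\dots,x_d\in E).
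\end{equation}
Fix an orientation of each basis $B$, so that $f(B)$ is defined. Put $\langle f,h\rangle=\sum_Bf(B)h(B)$, and let $\supp f$ be the set of bases on which $f$ is non-zero.

Suppose that $N$ is the column matroid of $A$. Since $Y$ retracts onto its core, the classes of the components of the core form a $\Z$-basis of $\Lambda(Y)\cong H_{2n-2d}(Y,\Z)$. Theorem 2 and Propositions 4 and 5 of \cite{hausel-swartz} then identify $(\Lambda(Y),Q)$ with the lattice of top dimensional reduced integral cycles in the independence complex of the dual matroid $N^*$, the facets being orthonormal (see also \cite[Section 2]{EM}). Passing from a facet to its complement turns the cycle condition into (\ref{cocycle}). Hence $\Lambda(Y)$ is isometric to $L(N)$. We also use that $\chi(Y)$ is the number of bases of $N$ \cite{BD,hausel-sturmfels}.

The {\it layers} of a flag $\phi$ are the sets $F_i\setminus F_{i-1}$. Its {\it box} $X_\phi$ is the set of transversals of the layers, that is, of the sets having exactly one element in each layer. These are all bases. Define
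$$f_\phi(x_1,\dots,x_d)=\det\big(1_{F_i}(x_j)\big)=\det\big(1_{F_i\setminus F_{i-1}}(x_j)\big).$$
This function is $\pm1$ on $X_\phi$ and zero elsewhere. It satisfies (\ref{cocycle}) because $1_{F_d}$ is constant, so $f_\phi\in L(N)$.

For a basis $B$ and $x\in E$ let $S_B(x)$ be the smallest subset of $B$ which spans $x$. For $x\notin B$ it consists of those $b$ for which $B-b+x$ is a basis. A linear order $b_1<\dots<b_d$ on $B$ gives the flag $F_i=\cl(b_1,\dots,b_i)$, and the $d!$ flags obtained in this way are those with $B\in X_\phi$. We call them the flags of $B$. The layer containing $b\in B$ is $\{x:\max S_B(x)=b\}$.

The following lemma is known in other language; compare \cite{SV,BV,matsumoto}.

\begin{lem}\label{frame}
The vectors $f_\phi$ generate $L(N)$. With $w_\phi=\prod_{i=1}^d|F_i|^{-1}$, every $f\in L(N)$ satisfies
$$f=\sum_\phi w_\phi\,\langle f,f_\phi\rangle\,f_\phi .$$
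\end{lem}

\begin{pf}
Choose an element $x_F$ in every non-empty flat $F$. We claim that
\begin{equation}\label{expand}
f=\sum_\phi f(x_{F_1},\dots,x_{F_d})\,f_\phi .
\end{equation}
For an ordered basis $B=(b_1,\dots,b_d)$, equation (\ref{cocycle}) gives
$$f(b_1,\dots,b_d)=\sum_i(-1)^{d-i}f(b_1,\dots,\widehat{b_i},\dots,b_d,x_E).$$
Let $H$ be the hyperplane $\cl(B-b_i)$. Since $f$ vanishes on $H^d$, the function $f(\,\cdot\,,x_E)$ on $H^{d-1}$ belongs to $L(N|H)$. Applying the claim to these functions, by induction on $d$, gives (\ref{expand}) at $B$. This proves the first assertion. For the second, average (\ref{expand}) over all choices of the $x_F$ and note that the sum of $f$ over $F_1\times\dots\times F_d$ is $\langle f,f_\phi\rangle$.
\end{pf}

Now let $f\ne0$ and $B\in\supp f$. For every $x\notin B$, equation (\ref{cocycle}) provides an element $c_B(x)\in S_B(x)$ such that
$$B-c_B(x)+x\in\supp f .$$
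Fix such choices, and put $c_B(b)=b$ for $b\in B$. Given a linear order on $E$, call $B\in\supp f$ a {\it sink} if every $b\in B$ is the least element of its fibre $c_B^{-1}(b)$. We count sinks in the manner familiar from simple polytopes \cite{kalai}.

\begin{lem}\label{sinks}
Every order on $E$ has a sink. If no order has two sinks, then for any $B\in\supp f$ the support of $f$ is the set of all transversals of the fibres of $c_B$.
\end{lem}

\begin{pf}
If the order is induced by an injective weight function $E\to\R$, then a member of $\supp f$ of least total weight is a sink.

Suppose that sinks are unique, and let $Z$ be a fibre of $c_B$. Take an injective $u:E\to\R$ which is smaller on $B$ than off $B$. For small $\epsilon>0$ the basis $B$ is a sink for both weights $\pm1_Z+\epsilon u$, so it minimizes both of them on $\supp f$. Letting $\epsilon\to0$ gives $|D\cap Z|=1$ for every $D\in\supp f$. Thus $\supp f$ consists of transversals. It follows that for $D\in\supp f$ and $x\notin D$ the element $c_D(x)$ lies in the same fibre of $c_B$ as $x$. So $\supp f$ is closed under exchanges within the fibres, and contains every transversal.
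\end{pf}

\begin{prop}\label{minimum}
If $0\ne f\in L(N)$, then $|\supp f|\ge m(N)$. Equality holds if and only if $f$ is a multiple of $f_\phi$ for a flag attaining $m(N)$.
\end{prop}

\begin{pf}
Let $B\in\supp f$ and $k_b=|c_B^{-1}(b)|$. Denote the standard basis of $\R^B$ by $(v_b)$. Then $k=\sum_{x\in E}v_{c_B(x)}$ is a point of the Minkowski sum
$$P_B=\sum_{x\in E}\operatorname{conv}\{v_b:b\in S_B(x)\}\subset[1,\infty)^B .$$
Each vertex of $P_B$ is the unique maximum of a linear functional with distinct coefficients. These coefficients order $B$, and the vertex is $\sum_xv_{\max S_B(x)}$. Its coordinates are the sizes of the layers of a flag. Since $\sum_b\log k_b$ is a strictly concave function of $k$, we get
$$\prod_{b\in B}k_b\ge m(N),$$
with equality only if $k$ is a vertex. In that case each summand $v_{c_B(x)}$ maximizes the functional on its own simplex. So $c_B(x)=\max S_B(x)$, and the fibres of $c_B$ are the layers of a flag.

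For a uniformly random order on $E$, the basis $B$ is a sink with probability $1/\prod_b k_b$. The expected number of sinks is therefore at most $|\supp f|/m(N)$, and by Lemma~\ref{sinks} it is at least $1$. This proves the inequality.

If equality holds, then every order has just one sink, and the fibres of $c_B$ are the layers of a flag $\phi$ attaining $m(N)$. Lemma~\ref{sinks} gives $\supp f=X_\phi$. Subtracting a suitable integer multiple of $f_\phi$ leaves a vector of smaller support, which must be zero. The converse is clear.
\end{pf}

Since $\langle f,f\rangle\ge|\supp f|$, this proves Theorem~\ref{main}(a).

\section{Sums of squares}

For a basis $B$ let $e_B:L(N)\to\Z$ be the linear form $f\mapsto f(B)$. It is $\pm1$ on $f_\phi$ for the $d!$ flags of $B$, and zero for all other flags. The next proposition says that this characterizes it. The proposition is a relative of Meshulam's lower bound \cite{meshulam} for the size of a lattice with non-trivial homology.

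\begin{prop}\label{apartment}
Every non-zero homomorphism $\lambda:L(N)\to\Z$ satisfies $\sum_\phi\lambda(f_\phi)^2\ge d!$, with equality only if $\lambda=\pm e_B$ for some basis $B$.
\end{prop}

\begin{pf}
Call a set of flags {\it thick} if for each of its members and each $0<i<d$ it has another member which differs from the first only in $F_i$. The set $\mathcal Z=\{\phi:\lambda(f_\phi)\ne0\}$ is non-empty by Lemma~\ref{frame}. It is also thick. Indeed, when $F_i$ varies and the other flats are fixed, the sets $F_i\setminus F_{i-1}$ partition $F_{i+1}\setminus F_{i-1}$, so the corresponding vectors $f_\phi$ add up to zero.

In a non-empty thick set, a flat of rank $i\ge2$ which occurs is spanned by two flats of rank $i-1$ which occur. So every flat which occurs, including $E$, is spanned by flats of rank one which occur. There are thus at least $d$ of the latter. The flags through any one of them form a thick set in the contraction. By induction a non-empty thick set has at least $d!$ members. If it has exactly $d!$, then only $d$ flats of rank one occur, and the set consists of the flags of one basis $B$.

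Hence $|\mathcal Z|\ge d!$. If $|\mathcal Z|=d!$, then for a suitable integer $t$ the form $\lambda-te_B$ is non-zero for fewer than $d!$ flags, so $\lambda=te_B$. The proposition follows.
\end{pf}

The next step is the argument behind Voronoi's perfect cones. For the lattices of regular matroids these cones were studied by Melo and Viviani \cite{MV}, following Alexeev and Brunyate.

\begin{prop}\label{squares}
Let $N$ be simple. Suppose that $\sum_Bt_Be_B^2=\sum_js_j\lambda_j^2$ on $L(N)$, where all $t_B$ and $s_j$ are positive and the $\lambda_j$ are non-zero integral linear forms. Then $\sum s_j\le\sum t_B$. If equality holds, then each $\lambda_j$ equals $\pm e_B$ for a unique $B$, and $t_B$ is the sum of the $s_j$ with $\lambda_j=\pm e_B$.
\end{prop}

\begin{pf}
Evaluate both sides at $f_\phi$, sum over all flags and apply Proposition~\ref{apartment}. This gives $d!\sum t_B\ge d!\sum s_j$, with equality only if every $\lambda_j$ is some $\pm e_B$.

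It remains to see that the quadratic forms $e_B^2$ are linearly independent. Let $\phi$ and $\psi$ be the flags of an order $b_1<\dots<b_d$ on $B$ and of its reverse. A basis in $X_\phi\cap X_\psi$ has $i$ elements in $\cl(b_1,\dots,b_i)$ and $d-i+1$ elements in $\cl(b_i,\dots,b_d)$. So it meets the intersection of these flats, which is $\{b_i\}$. Hence $X_\phi\cap X_\psi=\{B\}$, and the bilinear form associated with $\sum_Dr_De_D^2$ takes the value $\pm r_B$ on $(f_\phi,f_\psi)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(b)]
If $x$ and $y$ are parallel, then (\ref{cocycle}) gives $f(x,\,\cdot\,)=f(y,\,\cdot\,)$. So the group $L(N)$ does not change when parallel elements are identified. If $p$ is a coloop, then $f\mapsto f(\,\cdot\,,p)$ maps $L(N)$ to $L(N\setminus p)$. This map is injective because every basis contains $p$, and surjective because its image contains all flag vectors. Thus $L(N)=L(N_0)$ as groups, and the quadratic form of $L(N)$ is
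\begin{equation}\label{weighted}
\sum_{B\text{ a basis of }N_0}\mu(B)\,e_B^2 .
\end{equation}
The sum of the $\mu(B)$ is the number of bases of $N$. Now apply Proposition~\ref{squares} with all $s_j=1$.
\end{pf}

\section{Combinatorial reconstruction}

Let $g:L(N)\to L(N')$ be an isometry. Apply Proposition~\ref{squares} to (\ref{weighted}), once for $g$ and once for $g^{-1}$. The total multiplicities must agree, and we obtain a bijection $B\mapsto B'$ from the bases of $N_0$ to those of $N_0'$ such that
\begin{equation}\label{bijection}
e_{B'}\circ g=\pm e_B\qquad\text{and}\qquad\mu(B')=\mu(B).
\end{equation}
In particular $g$ is also an isometry $L(N_0)\to L(N_0')$. Until the proof of Theorem~\ref{torelli} we therefore assume that {\it $N$ and $N'$ are simple and have no coloops}.

Call two bases {\it neighbours} if they differ by a single exchange. We first show that $B\mapsto B'$ preserves boxes. Then we determine when it can fail to preserve neighbours.

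Suppose that $B$ and $D$ lie in a common box. List them by layers as $b_1,\dots,b_d$ and $x_1,\dots,x_d$. Then $b_i\in S_B(x_i)\subseteq\{b_1,\dots,b_i\}$. Hence $x_i\mapsto b_i$ is the {\it only} bijection $\tau:D\to B$ with $\tau(x)\in S_B(x)$ for all $x$. In particular it does not depend on the box. We call it the {\it matching} of $B$ and $D$.

By Lemma~\ref{frame}, the inner product on linear forms which is dual to $\langle\ ,\ \rangle$ satisfies
$$(e_B,e_D)=\sum_\phi w_\phi f_\phi(B)f_\phi(D).$$
So $(e_B,e_D)$ is zero if $B$ and $D$ lie in no common box. Otherwise it is positive or negative according as their matching preserves or reverses the orientations.

If three bases pairwise lie in common boxes, define their {\it sign} to be the sign of the product of their three inner products. It is preserved by $B\mapsto B'$, and it equals the sign of the permutation obtained by composing the three matchings. Three bases $I+x$, $I+y$, $I+z$ have positive sign. On the other hand, let $J+x+y$, $J+y+z$ and $J+z+x$ be three bases of the flat $F_i$ of a flag, and let $T_1,T_2,T_3$ be transversals of the later layers. Then
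\begin{equation}\label{negative}
(J+x+y)\cup T_1,\qquad(J+y+z)\cup T_2,\qquad(J+z+x)\cup T_3
\end{equation}
have negative sign, since their matchings compose to a transposition.

Call a non-zero $f\in L(N)$ {\it coherent} if $f(B)f(D)(e_B,e_D)>0$ for all $B,D\in\supp f$.

\begin{prop}\label{boxes}
The boxes are exactly the supports of the coherent vectors. Hence $B\mapsto B'$ induces a bijection between the boxes of $N$ and those of $N'$.
\end{prop}

\begin{pf}
The description of $(e_B,e_D)$ shows that every $f_\phi$ is coherent. Conversely let $f$ be coherent. Then any two members of $\supp f$ lie in a common box, and any three have positive sign.

Take $B\ne D$ in $\supp f$, listed by layers as above, and let $i$ be the first index with $b_i\ne x_i$. Then $c_B(x_i)=b_j$ for some $j\le i$. If $j<i$, then $B$, $D$ and $B-b_j+x_i$ form a triple of type (\ref{negative}) in $\supp f$, which is impossible. So $c_B(x_i)=b_i$, and in the same way $c_D(b_i)=x_i$. Therefore $B$ and $D$ are not sinks of the same order. By Lemma~\ref{sinks}, $\supp f$ is the set of transversals of the fibres of $c_B$.

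For distinct $b,\tilde b\in B$ draw an arrow $b\to\tilde b$ if $\tilde b\in S_B(x)$ for some $x\in c_B^{-1}(b)$. Suppose that there is a directed cycle. Replace each $b$ on it by an element $x$ which witnesses the arrow leaving $b$. This gives $D\in\supp f$ admitting two bijections $\tau:D\to B$ with $\tau(x)\in S_B(x)$, although $B$ and $D$ lie in a common box. So there is no directed cycle, and $B$ can be ordered so that $c_B(x)=\max S_B(x)$ for all $x$. The fibres of $c_B$ are then the layers of a flag.
\end{pf}

Fix a basis $B$ and let $\Omega$ be the set of linear orders on $B$. For $b\in S\subseteq B$ let $[b,S]\subseteq\Omega$ be the set of orders in which $b=\max S$. We write $[u>v]$ for $[u,\{u,v\}]$. The sets $S_B(x)$ with $x\notin B$ will be called the {\it hyperedges} at $B$. Each has at least two elements, and together they cover $B$.

If $D$ shares a box with $B$, let $K(D)$ be the set of orders on $B$ whose box contains $D$. We call such a set a {\it cone}. In terms of the matching,
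\begin{equation}\label{cone}
K(D)=\bigcap_{x\in D\setminus B}[\tau(x),S_B(x)] .
\end{equation}
Thus $K(D)$ is the set of linear extensions of a partial order on $B$. This partial order consists of the relations which hold throughout $K(D)$, and its non-minimal elements are those of $B\setminus D$. So $D$ is a neighbour of $B$ if and only if $K(D)=[b,S]$ for a hyperedge $S$ and some $b\in S$. We call such a cone a {\it star} with {\it top} $b$. We need three elementary facts.
\begin{enumerate}
\item[(i)] A cone other than $\Omega$ which contains a set $[c,W]$ is a star $[c,S]$ with $S\subseteq W$.
\item[(ii)] $[b,S]\cap[c,T]=\emptyset$ if and only if $b\ne c$ and $b,c\in S\cap T$.
\item[(iii)] If stars $[b_1,S_1],\dots,[b_k,S_k]$ partition $\Omega$, then the $b_i$ are distinct and every $S_i$ equals $\{b_1,\dots,b_k\}$.
\end{enumerate}
For (i), compare the two partial orders. For (ii), consider orders in which $b$ and $c$ are the largest elements. In (iii) the $b_i$ are distinct and lie in every $S_j$ by (ii). If $S_j$ had a further element $u$, then an order with $u$ largest and $b_j$ next would lie in none of the stars.

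Each cone is the preimage of a set of boxes under the surjection from $\Omega$ to the boxes containing $B$. By Proposition~\ref{boxes}, the rule $K(D)'=K(D')$ is therefore a bijection from the cones at $B$ to the cones at $B'$. It extends to an isomorphism of the Boolean algebras of sets which they generate.

Call a hyperedge $S$ {\it good} if $[b,S]'$ is a star for every $b\in S$. By (iii) there are then a hyperedge $S'$ at $B'$ and a bijection $b\mapsto b_S$ from $S$ to $S'$ such that $[b,S]'=[b_S,S']$.

\begin{lem}\label{split}
Let $[c,W]$ be a star whose image is not a star. Then $W$ is a union of hyperedges $S_1,\dots,S_k\subsetneq W$ containing $c$, with $k\ge2$, such that the $[c,S_i]'$ are stars with distinct tops.
\end{lem}

\begin{pf}
By (\ref{cone}) the image is an intersection of $k\ge2$ stars with distinct tops, each of which contains it properly. Apply (i) to their preimages.
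\end{pf}

Call a subset $U\subseteq B$ {\it reversed} if $|U|\ge3$, every two-element subset of $U$ is a hyperedge, and there is an injection $u\mapsto u^*$ of $U$ into $B'$ such that
$$[u>v]'=[v^*>u^*]\qquad\text{for all distinct }u,v\in U .$$

\begin{lem}\label{key}
Let $S$ and $T$ be good hyperedges, and let $c\in S\cap T$ satisfy $c_S\ne c_T$. Then $S=\{c,s\}$ and $T=\{c,t\}$ with $s\ne t$ and $s_S=t_T$. Moreover $\{c,s,t\}$ is reversed, with $c^*=s_S$, $s^*=c_S$ and $t^*=c_T$.
\end{lem}

\begin{pf}
Suppose that $S\cap T$ has a second element $b$. Then $[c,S]\cap[b,T]$ and $[b,S]\cap[c,T]$ are empty, so $c_S,c_T\in S'\cap T'$ by (ii). This makes $[c,S]'\cap[c,T]'$ empty, which it is not. Hence $S\cap T=\{c\}$. Now every star on $S$ meets every star on $T$, so (ii) gives
\begin{equation}\label{small}
|S'\cap T'|\le1 .
\end{equation}

Choose $x,y\notin B'$ with $S_{B'}(x)=S'$ and $S_{B'}(y)=T'$. For an order in $[c_S,S']\cap[c_T,T']$, these elements lie in the layers of $c_S$ and $c_T$ respectively. So this intersection is the cone of the basis $B'-c_S-c_T+x+y$. Its preimage is $[c,W]$ with $W=S\cup T$, and by (i) the set $W$ is a hyperedge.

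Take any $s\in S-c$ and $t\in T-c$, and put $K_s=[s,W]'$ and $K_t=[t,W]'$. The disjoint stars $[s,W]$ and $[t,W]$ divide $[s,S]\cap[t,T]$ into two non-empty parts. Hence $K_s$ and $K_t$ do the same to
$$R=[s_S,S']\cap[t_T,T'] .$$
The linear extensions of a partial order are connected by transpositions of adjacent elements. So $R$ contains an order in $K_s$ and an order in $K_t$ which differ on just one pair $u,v$, say with $u>v$ in the first. As $K_s$ and $K_t$ are disjoint cones, $u>v$ holds throughout $K_s$ and $v>u$ holds throughout $K_t$.

Since $[s,S]\cap[c,T]\subseteq[s,W]$, the relation $u>v$ follows by transitivity from
\begin{equation}\label{relations}
s_S>z\quad(z\in S'-s_S)\qquad\text{and}\qquad c_T>z\quad(z\in T'-c_T).
\end{equation}
In particular $u\in\{s_S,c_T\}$, and symmetrically $v\in\{t_T,c_S\}$. Both $u>v$ and $v>u$ occur in $R$, so $(u,v)$ is either $(s_S,t_T)$ or $(c_T,c_S)$.

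In the first case $v\notin S'$, because $v>u$ occurs in $R$. A chain of relations (\ref{relations}) from $u$ to $v$ must then use one of the second kind, and this forces $c_T\in S'$. Symmetrically $c_S\in T'$, which contradicts (\ref{small}).

So $(u,v)=(c_T,c_S)$. By (ii) the star $[s,W]$ meets every star on $T$, so $K_s$ meets every star on $T'$. As $c_T>c_S$ throughout $K_s$, it follows that $c_S\notin T'$. A chain of relations (\ref{relations}) from $c_T$ to $c_S$ must then use one of the first kind, and this forces $s_S\in T'$. Symmetrically $t_T\in S'$. Since $s$ and $t$ were arbitrary, (\ref{small}) shows that $S=\{c,s\}$, $T=\{c,t\}$ and $s_S=t_T$.

Define $c^*,s^*,t^*$ as in the statement. Only the pair $\{s,t\}$ remains to be checked. The least of $c^*,s^*,t^*$ is $c^*$ throughout $[c,W]'$, is $s^*$ throughout $K_s$, and is $t^*$ throughout $K_t$. These three cones partition the set of all orders, so
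$$K_s=[c^*>s^*]\cap[t^*>s^*].$$
By (\ref{cone}) some star with top $t^*$ contains $K_s$, and it can only be $[t^*>s^*]$. So $\{s^*,t^*\}$ is a hyperedge. The preimages of $[t^*>s^*]$ and $[s^*>t^*]$ are complementary cones containing $[s,W]$ and $[t,W]$ respectively. By (i) and (iii) they are the stars $[s>t]$ and $[t>s]$.
\end{pf}

Let $C$ be a connected component of $N$. Call a basis $B$ {\it irregular in $C$} if it has a neighbour $D=B-b+x$, with $b,x\in C$, such that $D'$ is not a neighbour of $B'$.

\begin{prop}\label{irregular}
Suppose that $B$ is irregular in $C$. Then for every basis $D$ which agrees with $B$ outside $C$, the subset $D\cap C$ of $D$ is reversed. In particular $C$ has rank at least three, and each of its lines has at least three points.
\end{prop}

\begin{pf}
Take a minimal hyperedge in $B\cap C$ which is not good. Lemmas~\ref{split} and~\ref{key} produce a reversed triple inside it. Let $U\subseteq B\cap C$ be a maximal reversed set, and suppose that $U\ne B\cap C$. As $C$ is connected, some hyperedge meets both $U$ and its complement. Let $S$ be a minimal one. Every smaller hyperedge lies in $U$ or avoids $U$, so $S$ is good by Lemma~\ref{split}.

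Choose $c\in S\cap U$. For each $u\in U-c$ the hyperedge $T=\{c,u\}$ is good, with $c_T=u^*$ and $u_T=c^*$. Since $|U|\ge3$, at least one such $u$ has $u^*\ne c_S$. Lemma~\ref{key} then shows that $S=\{c,s\}$, necessarily with $s\notin U$, and that $[c>s]'=[c_S>c^*]$. If $c_S=v^*$ for some $v\in U$, then $[c>s]=[c>v]$, which is false. So Lemma~\ref{key} applies to every $u\in U-c$, and $U+s$ is reversed with $s^*=c_S$. This contradicts maximality. Hence $B\cap C$ is reversed.

Any two bases of $C$ are joined by a sequence of exchanges. So it remains to show that each neighbour $D=B-c+x$ with $c,x\in C$ is again irregular in $C$. The cone $K(D)'$ is the intersection of the sets $[u^*>c^*]$ over $u\in S_B(x)-c$. If $|S_B(x)|\ge3$, this is not a star, so $B'$ is not a neighbour of $D'$. If $S_B(x)=\{c,s\}$, choose a third element $t\in B\cap C$ and an element $y$ with $S_B(y)=\{c,t\}$. The neighbours $D$ and $B-c+y$ have images $B'-s^*+x'$ and $B'-t^*+y'$, where $x'$ and $y'$ give the hyperedges $\{s^*,c^*\}$ and $\{t^*,c^*\}$. Thus $x'\ne y'$, and the images are not neighbours.

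For the last assertion, any two points of $C$ lie in such a basis $D$, and there they form a hyperedge.
\end{pf}

The remaining case is a version of the theorem of Holzmann, Norton and Tobey \cite{HNT} on basis graphs.

\begin{prop}\label{regular}
If $B\mapsto B'$ and its inverse both preserve neighbours, then $g=\pm\sigma_*$ for an isomorphism $\sigma:N\to N'$ with $\sigma(B)=B'$ for all $B$.
\end{prop}

\begin{pf}
Fix $B$. Two of its neighbours $B-b+x$ and $B-c+y$ are neighbours of each other exactly when $b=c$ or $x=y$. Together with $B$ they have positive sign in the first case and negative sign in the second. So our bijection preserves each of these two relations. Every element of $B$ occurs as some $b$, and every element outside $B$ occurs as some $x$. We obtain a bijection $\sigma$ of the ground sets such that $\sigma(B)=B'$ and $(B-b+x)'=B'-\sigma(b)+\sigma(x)$.

Let $D$ be any basis. Its distance from $B$ in the graph of neighbours is $|B\setminus D|$. The neighbours $B-b+x$ which are closer to $D$ are those with $b\in B\setminus D$ and $x\in D\setminus B$. By the exchange axioms every such $b$ and every such $x$ occurs. Since distances are preserved, $\sigma$ carries $B\setminus D$ to $B'\setminus D'$ and $D\setminus B$ to $D'\setminus B'$. So $\sigma(D)=D'$, and $\sigma$ is an isomorphism.

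The isometry $\sigma_*^{-1}g$ multiplies each $e_D$ by a sign. Neighbours have non-zero inner product, so all these signs agree.
\end{pf}

We now drop the assumption that $N$ and $N'$ are simple and have no coloops. The preceding results will be applied to their reductions.

\medskip
\begin{pf}[Proof of Theorem~\ref{torelli}]
(a) By the Sylvester--Gallai theorem, a simple real matroid of rank at least three has a line with only two points. So Proposition~\ref{irregular} excludes irregular bases, both for $g$ and for $g^{-1}$. Proposition~\ref{regular} gives $g=\pm\sigma_*$, and $\sigma$ preserves multiplicities by (\ref{bijection}). Conversely every such map is an isometry by (\ref{weighted}). Finally, if $\sigma_*=\pm1$ for an automorphism $\sigma$, then $\sigma$ fixes every basis of $N_0$. For $x\ne y$ some basis of $N_0$ contains $x$ but not $y$, so $\sigma$ is the identity.

(b) Let $g$ be an isometry. If $N$ has rank one, then $N_0$ has a single basis, of multiplicity $|E|$. By (\ref{bijection}) the same holds for $N_0'$, so $N'\cong N$. By symmetry we may assume that both ranks are at least two. Then $N_0$ and $N_0'$ are the simplifications. We have $\mu(B)=\prod_{p\in B}a(p)$, where $a(p)$ is the size of the parallel class $p$. Define $a'$ in the same way for $N'$.

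Suppose first that Proposition~\ref{regular} applies. Then the product of $a'(\sigma p)/a(p)$ over any basis is $1$. Any two elements of a connected matroid are exchanged between some pair of neighbours, so this ratio is constant. It therefore equals $1$, and $N\cong N'$.

Otherwise, after interchanging $N$ and $N'$ if necessary, Proposition~\ref{irregular} shows that every basis $B$ of $N_0$ is reversed. Every cone at $B'$ is then an intersection of sets $[v^*>u^*]$. As the hyperedges cover $B'$, the map $u\mapsto u^*$ is a bijection $B\to B'$. Each single order on $B$ is an intersection of stars $[u>v]$. So it is determined by its box, and this box corresponds to the box of the reverse order on $B'$. We get a bijection $\phi\mapsto\phi'$ of flags.

Two flags which differ only in rank $i$ come from orders on a common basis which differ by an adjacent transposition. Their images therefore differ only in rank $d-i$. Any two flags through a flat $F$ of rank $k$ are joined by such changes in ranks other than $k$. Hence the flat of rank $d-k$ in $\phi'$ depends only on the flat $F$ in $\phi$. The same holds for the inverse bijection, so we obtain an anti-isomorphism between the lattices of flats of $N_0$ and $N_0'$. These lattices are thus both upper and lower semimodular, that is, modular. A connected simple modular matroid of rank at least three is a projective geometry \cite[Section 6.9]{oxley}. So $N_0$ is a projective geometry, $N_0'$ is the dual geometry, and $B'$ is the set of hyperplanes spanned by subsets of $B$.

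We next compare multiplicities. Let $H_1\ne H_2$ be hyperplanes of $N_0$, and let $J$ be a basis of $H_1\cap H_2$. Take $p_1\in H_1\setminus H_2$ and $p_2\in H_2\setminus H_1$, and a third point $r$ on the line $p_1p_2$. The bases $J+p_1+r$ and $J+p_2+r$ span the same hyperplanes, apart from $H_1$ and $H_2$. So (\ref{bijection}) gives
$$a(p_1)/a(p_2)=a'(H_1)/a'(H_2).$$
It follows that $a$ is constant on $H_1\setminus H_2$. Since $d\ge3$, any two points lie in a set of this form. Hence $a$ is constant, so is $a'$, and the two constants agree by (\ref{bijection}). If $d=3$, this is the second alternative of the theorem. If $d\ge4$, then $N_0$ is a projective space over a finite field. It is isomorphic to its dual geometry, and so $N\cong N'$.

For the converse, consider a plane and its dual. Send an ordered triangle $(b_1,b_2,b_3)$ to the ordered triple of its opposite sides, and send each flag to the dual flag. This reverses orders, so $f_{\phi'}(B')=-f_\phi(B)$ for all $\phi$ and $B$. The flag vectors generate the two lattices and the multiplicities agree, so the lattices are isometric.
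\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(c)]
No finite projective plane is representable over $\R$. By Theorem~\ref{torelli}(b), the two lattices are isometric exactly when $A$ and $A'$ have isomorphic column matroids. Regular matroids are uniquely representable, so for unimodular matrices of full row rank this means that $A'=GAP$ (see \cite{oxley} or \cite[Section 3]{MV}). The matrix $G$ only changes coordinates on $T^d$, and permuting the columns permutes the coordinates of $\HH^n$. By \cite[Section 2]{HP}, the diffeomorphism type of $Y(A,\theta)$ depends neither on the signs of the columns nor on the generic parameter $\theta$.
\end{pf}

\paragraph{\bf Remark} 1. The layers of a flag are $d$ non-empty sets with $n$ elements in all, so
$$n-d+1\le m(N)\le2^{n-d}.$$
The two extremes are attained by $T^*\PP^{n-d}$ and $(T^*\PP^1)^{n-d}$. Thus on a smooth toric hyperk\"ahler variety of real dimension $4k$ every non-zero class has $Q(\alpha)\ge k+1$, and no better bound depends on the dimension alone.

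2. Irreducibility is needed in Theorem~\ref{main}(c). The varieties $T^*(\PP^1\times\PP^5\times\PP^5)$ and $T^*(\PP^2\times\PP^2\times\PP^7)$ have the same dimension, and for both of them $Q$ is the form $72x^2$. Theorem~\ref{torelli}(a) accounts for all coincidences of this kind. The exception in Theorem~\ref{torelli}(b) is also needed, since the Hall plane of order nine is not isomorphic to its dual.

3. Section 3 of \cite{hausel-swartz} treats the pairing on the bounded regions of any generic real affine arrangement, unimodular or not. Up to an overall sign it is $L(N)$, where $N$ is dual to the matroid of the normal vectors. So Proposition~\ref{minimum} and Theorem~\ref{torelli}(a) give its minimal vectors and its isometries as well.

\end{document}
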